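# The second-order term of the fingerprinting capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the second term of the large-coalition expansion of the fingerprinting capacity under the marking assumption. For binary codes and $t$ pirates,
$$C_{t,2}=\frac{1}{2t^2\ln 2}\Big(1+\frac{4\beta}{\pi\sqrt t}+o(t^{-1/2})\Big),$$
where $\beta$ is the value of an extremal problem for the Poisson distribution and $1/12<\beta\le 2$. The same constant gives the second term for every alphabet size in the narrow-sense model. We also prove explicit bounds with the sharp leading constant. In particular, $C_{t,2}>1/(2t^2\ln2)$ for every $t\ge2$.

## 1. Background and results

Let $C_{t,q}$ be the capacity, in $q$-ary units, of randomized $q$-ary fingerprinting codes against $t$ pirates, as defined by Anthapadmanabhan, Barg and Dumer [ABD]. We use the narrow-sense envelope, also called the restricted digit model: in each position the pirates output a symbol that one of them received. For $q=2$ this is the same as the wide-sense envelope. For $q\ge3$ our upper bounds also hold in the wide sense, but we make no such claim for the lower bounds.

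An *attack* $\theta$ assigns a probability vector $\theta(k)$ to each count vector $k\in\mathbb N_0^q$ with sum $t$, subject to $\theta_y(k)=0$ whenever $k_y=0$. Let $K$ be multinomial with parameters $(t,p)$, let $Y\sim\theta(K)$, and put $I_\theta(p)=I(K;Y)$, in nats. We use the known capacity formula ([M], [AT], [HM1], [HM2]; see also [BS, (3)–(5)]):
$$C_{t,q}=\frac{V_{t,q}}{t\ln q},\qquad V_{t,q}=\min_\theta\max_p I_\theta(p).$$

### Previous results

- [ABD] proved $C_{t,2}\le 1/(t\ln 2)$, $C_{2,2}\ge1/4$ and $C_{3,2}\ge1/12$, among other bounds. Tardos [T] had shown $C_{t,2}=\Omega(t^{-2})$.
- Huang and Moulin [HM1] proved, for all $t$,
$$\frac{2}{\pi^2t^2\ln2}\le C_{t,2}\le\frac1{t^2\ln 2}.$$
- Amiri and Tardos [AT] stated the asymptotic lower bound $1/(2t^2\ln2)$, and Huang and Moulin [HM2] derived $C_{t,2}\sim1/(2t^2\ln2)$. See [L] for a simple decoder attaining this leading term.
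- Boesten and Škorić [BS] derived $C_{t,q}\sim(q-1)/(2t^2\ln q)$; see also [HM3].

The asymptotic derivations in [HM2] and [BS] assume that the attack is sampled from a smooth function. To my knowledge, neither the order nor the sign of the next term had been established.

### New results

Write $\operatorname{Ent}Z=E[Z\ln Z]-EZ\ln EZ$. For $f:\mathbb N_0\to[0,\infty)$ and $K\sim\mathrm{Poisson}(\lambda)$, put $G_f(\lambda)=Ef(K)$ and $\operatorname{Ent}_\lambda f=\operatorname{Ent}f(K)$. Define
$$\mathcal F=\{f:\ f(0)=0,\ \ G_f(\lambda)<\infty\text{ and }\operatorname{Ent}_\lambda f\le\tfrac12\text{ for all }\lambda>0\},$$
$$D(f)=\lim_{\lambda\to\infty}\frac{\lambda-G_f(\lambda)}{\sqrt\lambda},\qquad \beta=\inf_{f\in\mathcal F}D(f).$$
Lemma 3 shows that the limit exists in $(-\infty,\infty]$. Let $B=B_q=\sqrt\pi\,\Gamma(\frac{q-1}2)/\Gamma(\frac q2)$, so that $B_2=\pi$.

**Theorem 1.** *We have $1/12<\beta\le2$. For every fixed $q\ge2$, as $t\to\infty$,*
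$$C_{t,q}=\frac1{t^2\ln q}\Big(\frac{q-1}2+\frac{q\beta}{B_q\sqrt t}+o(t^{-1/2})\Big).$$

**Theorem 2.** *For all $t,q\ge2$,*
$$\text{(a)}\quad C_{t,q}\le\frac{q-1}{2t(\sqrt{t+q}-\sqrt q)^2\ln q},\qquad\qquad\text{(b)}\quad C_{t,2}>\frac1{2t^2\ln2}.$$

No regularity of the attack is assumed. Part (b) improves the lower bound of [HM1] by the factor $\pi^2/4$, and its constant is best possible. For $q=2$, part (a) improves their upper bound for all $t>16$, by a factor tending to 2. I do not obtain a closed form for $\beta$.

The second term comes from positions in which only a bounded number of pirates hold some symbol. That count is asymptotically Poisson, and $f(k)/t$ is the probability of outputting a symbol seen $k$ times.

Section 3 proves Theorem 2(a) and $\beta\le2$. Sections 4–6 prove the expansion. Section 7 proves Theorem 2(b) and $\beta>1/12$.

## 2. Tools

Let $\phi(x,m)=x\ln(x/m)-x+m$, with $\phi(0,0)=0$. This function is jointly convex and homogeneous, and $0\le\phi(x,m)\le(x-m)^2/m$. For $Z\ge0$,
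$$E\phi(Z,m)=\operatorname{Ent}Z+\phi(EZ,m)\ge\operatorname{Ent}Z.\tag{1}$$
Thus $\operatorname{Ent}$ is convex and homogeneous. Also $I_\theta(p)=\sum_y\operatorname{Ent}\theta_y(K)$. We use Gibbs' inequality
$$\operatorname{Ent}Z\ge E[Z\psi]-EZ\,\ln Ee^{\psi},\tag{2}$$
where $\psi=-\infty$ is allowed on $\{Z=0\}$.

A *count* is either $K\sim\mathrm{Bin}(t,p)$ with $\lambda=tp$, or $K\sim\mathrm{Poisson}(\lambda)$ with $p=0$. Its central moments of orders 2, 3, 4 are $\lambda(1-p)$, $O(\lambda)$, $O(\lambda+\lambda^2)$. From (2) we get
$$\operatorname{Ent}Z\ge EZ\cdot\ln\frac1{P(K\ge1)}\qquad\text{if }Z=0\text{ on }\{K=0\},\tag{3}$$
$$\frac{|\operatorname{Cov}(Z,K)|}{\lambda}\le\operatorname{Ent}Z+(1-p)\Big(\frac1{2\lambda}+\frac1{2\lambda^2}\Big)EZ\qquad(\lambda\ge1).\tag{4}$$
For (4), take $\psi=\pm(K-\lambda)/\lambda$ and use Bennett's bound $\ln Ee^{s(K-\lambda)}\le\lambda(1-p)(e^{|s|}-1-|s|)$.

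Since $P(K=k)\le\lambda^k/k!$, dominated convergence gives the following.

**(C)** Suppose $F_n\to F$ pointwise on $\mathbb N_0$, under a common polynomial bound. Let $K_n$ be $\mathrm{Bin}(n,\lambda/n)$ or $\mathrm{Poisson}(\lambda)$. Then $EF_n(K_n)\to G_F(\lambda)$ and $\operatorname{Ent}F_n(K_n)\to\operatorname{Ent}_\lambda F$, uniformly for bounded $\lambda$.

**Lemma 1.** *Let $K$ be a count, and let $F$ be defined on $[0,t]$ or $[0,\infty)$, respectively. Suppose $k/M\le F(k)\le Mk$ at integers. Suppose also that, for real $x\ge M$, we have $F(x)\ge x/M$ and $|F^{(j)}(x)|\le Mx^{1-j}$ for $0\le j\le4$. Then, with constants depending only on $M$:*

*(a) $E\big[\phi(F(K),EF(K))^2\big]=O(1)$ for all $\lambda$.*

*(b) $\operatorname{Ent}F(K)=(1-p)J_F(\lambda)+O(1/\lambda)$ for $\lambda\ge2M$, where $J_F(x)=xF'(x)^2/(2F(x))$.*

*Proof.* (a) We have $m=EF(K)\asymp\lambda$, and $F$ is Lipschitz on the integers. For $\lambda\ge1$, use $\phi^2\le(F-m)^4/m^2$ and the fourth moment. For $\lambda<1$, use $\phi(x,m)\le m+2x^{3/2}m^{-1/2}$ and $EK^3=O(\lambda)$.

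(b) Put $\Psi(x)=\phi(F(x),F(\lambda))$. Then $\Psi(\lambda)=\Psi'(\lambda)=0$ and $\Psi''(\lambda)=F'(\lambda)^2/F(\lambda)$. For $j\le4$, we have $\Psi^{(j)}(x)=O(\lambda^{1-j})$ when $\lambda/2\le x\le2\lambda$. In that range $\Psi(k)$ differs from its cubic Taylor polynomial by $O((k-\lambda)^4/\lambda^3)$. The same holds at integers outside that range, because there $\Psi(k)=O((k-\lambda)^2/\lambda)$.

Taking expectations gives $E\Psi(K)=(1-p)J_F(\lambda)+O(1/\lambda)$. A first-order expansion similarly gives $m=F(\lambda)+O(1)$, so $\phi(m,F(\lambda))=O(1/\lambda)$. Apply (1). ∎

If $F=x+h$ with $h=O(\sqrt x)$ and $h'=O(1/\sqrt x)$, then for large $x$,
$$J_F(x)=\tfrac12+\sqrt x\,(h/\sqrt x)'+O(1/x).\tag{5}$$

Our attacks have the form $\theta_y(k)=F(k_y)/\sum_zF(k_z)$, where $F(0)=0$ and $F(k)>0$ for $k\ge1$. Put
$$m_y=EF(K_y),\qquad S=\sum_yF(K_y),\qquad\Phi=\sum_y\phi(F(K_y),m_y).$$
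Then $\Phi=\phi(S,ES)+S\cdot\mathrm{KL}(\theta(K)\,\|\,m/ES)$. Since $I_\theta(p)=\min_rE\,\mathrm{KL}(\theta(K)\|r)$, we obtain
$$I_\theta(p)\le E[\Phi/S],\qquad E\Phi=\sum_y\operatorname{Ent}F(K_y).\tag{6}$$

## 3. An explicit attack

**Lemma 2.** *Let $f_0(x)=(\sqrt{x+1}-1)^2$. For every count, with $t\ge2$ in the binomial case, $\operatorname{Ent}f_0(K)\le(1-p)/2$.*

*Proof.* The function $s\mapsto\phi(s^2,r^2)$ has negative fourth derivative. Taylor's theorem at $s=r$ gives
$$\phi(s^2,r^2)\le2(s-r)^2+\frac2{3r}(s-r)^3.$$
Take $R\ge3/2$, and put $r=R-1$, $d=\sqrt{K+1}-R$ and $X=K+1-R^2$. Since $X=d(\sqrt{K+1}+R)$, the AM–GM inequality gives
$$\frac{X^2}{R^2}\ge4d^2\Big(1+\frac dR\Big),\qquad \frac{X^2}{K+1}\ge\frac{4d^2}{1+d/R}\ge4d^2\Big(1-\frac dR\Big).$$
Let $\alpha=\frac14+\frac R{12r}\in[\frac13,\frac12]$ and $\alpha'=\frac12-\alpha$. The last two displays give
$$\phi(f_0(K),r^2)\le\alpha\frac{X^2}{R^2}+\alpha'\frac{X^2}{K+1}.$$

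If $\lambda\ge5/4$, choose $R^2=\lambda+1$. From $E\frac1{K+1}\le\frac1{\lambda+p}$ we get
$$E\frac{X^2}{K+1}=R^4E\frac1{K+1}-R^2\le(1-p)\frac{\lambda+1}\lambda.$$
By (1) and $\alpha\ge2\alpha'$,
$$\operatorname{Ent}f_0(K)\le(1-p)\Big(\frac12-\frac\alpha{\lambda+1}+\frac{\alpha'}\lambda\Big)\le\frac{1-p}2.$$

If $\lambda<5/4$, choose $R=3/2$, so that $\alpha'=0$. Since $\frac54-\lambda\le\frac54(1-p)$,
$$\operatorname{Ent}f_0(K)\le\tfrac29\big[\lambda(1-p)+(\tfrac54-\lambda)^2\big]\le\tfrac29\cdot\tfrac{25}{16}(1-p)\le\tfrac{1-p}2.\qquad∎$$

Apply (6) with $F=f_0$. Lemma 2 gives $E\Phi\le(q-1)/2$. Convexity of $f_0$ gives $S\ge qf_0(t/q)=(\sqrt{t+q}-\sqrt q)^2$. This proves **Theorem 2(a)**. Moreover $f_0\in\mathcal F$ and $D(f_0)=2$, so $\beta\le2$.

## 4. The Poisson problem

We twice use the following fact, proved with the integrating factor $\lambda^{-1/2}e^{1/(2\lambda)}$. If $G\ge0$ and $c\ge0$, then
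$$G'\le c+\Big(\frac1{2\lambda}+\frac1{2\lambda^2}\Big)G\ \text{ on }[1,L]\quad\Longrightarrow\quad G(\lambda)\le\sqrt e\,(G(1)+2c)\lambda\ \text{ on }[1,L].\tag{7}$$

**Lemma 3.** *If $f\in\mathcal F$, then $G_f$ is Lipschitz, $f(k)=O(k^{3/2})$, and $D(f)$ exists in $(-\infty,\infty]$.*

*Proof.* The function $G=G_f$ is entire, and $\operatorname{Cov}(f(K),K)=\lambda G'(\lambda)$. By (4) and (7), $G=O(\lambda)$ and $|G'|=O(1)$. Taking $\lambda=k$ gives $f(k)\le G(k)/P(K=k)=O(k^{3/2})$. Finally, for $\lambda\ge1$, (4) gives
$$\Big(\frac{\lambda-G}{\sqrt\lambda}\Big)'=\frac1{\sqrt\lambda}\Big(\frac12-G'+\frac G{2\lambda}\Big)\ge-\frac{G}{2\lambda^{5/2}}.$$
The right side is integrable on $[1,\infty)$, so the limit exists. ∎

An element of $\mathcal F$ may be irregular. We next replace its tail by a smooth one at arbitrarily small cost. Call $\rho$ *tame* if it is smooth on $[1,\infty)$ and $\rho^{(j)}(x)=O(x^{-j})$ for $0\le j\le4$.

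**Lemma 4.** *Let $f\in\mathcal F$ with $D(f)<\infty$, and let $\delta>0$. There is $\hat f\in\mathcal F$ such that $\hat f(k)\asymp k$, $\operatorname{Ent}_\lambda\hat f<1/2$ for every $\lambda$, and*
$$\hat f(k)=k-\hat b\sqrt k+Ak^{1/4}+\rho(k)\qquad(k\ge1),$$
*where $\hat b<D(f)+\delta$, $A>0$, and $\rho$ is tame.*

*Proof.* The set $\mathcal F$ is convex, and mixing in a little of $f_0$ changes $D(f)$ arbitrarily little. So assume $f(1)>0$. Put $b=D(f)$ and $G=G_f$. Then $G(\lambda)\asymp\lambda$ on $(0,\infty)$. In Steps 1 and 2, $N\to\infty$ and all estimates are uniform in $\lambda$.

*Step 1: attaching a smooth tail.* Let $f_1(x)=xe^{-b/\sqrt{1+x}}$, which is $x-b\sqrt x$ plus a tame function. Put $G_1=G_{f_1}$. This function is Lipschitz and $G_1\asymp\lambda$. The function $\varepsilon(\lambda)=|G-G_1|/\sqrt\lambda$ is bounded and tends to 0 at infinity. By Lemma 1 and (5),
$$\operatorname{Ent}_\lambda f_1=\tfrac12+O(1/\lambda)\qquad(\lambda>0).$$
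Set
$$a=1-\frac1N,\qquad\tilde f(k)=a^kf(k)+(1-a^k)f_1(k),\qquad\gamma=\frac{\sqrt N}{N+\lambda}.$$
We claim that
$$\operatorname{Ent}_\lambda\tilde f\le\tfrac12+o(1)\gamma.\tag{8}$$

With $\tau=e^{-\lambda/N}$, we have the identity $E_\lambda[a^K\psi(K)]=\tau E_{a\lambda}\psi(K)$. Put
$$m(k)=a^kG(a\lambda)+(1-a^k)G_1(\lambda),\qquad\bar m=Em(K)\asymp\lambda,\qquad\Phi_1=\phi(f_1(K),G_1(\lambda)).$$
Use (1), then joint convexity of $\phi$ and $\ln x\le x-1$:
$$\begin{aligned}\operatorname{Ent}_\lambda\tilde f&\le E\phi(\tilde f(K),m(K))+E\Big[\tilde f(K)\ln\frac{m(K)}{\bar m}\Big]\\&\le\tau\operatorname{Ent}_{a\lambda}f+E[(1-a^K)\Phi_1]+\frac{\operatorname{Cov}(\tilde f(K),m(K))}{\bar m}.\end{aligned}$$
The first term is at most $\tau/2$.

For the second term, first suppose $\lambda\ge N^{2/3}$. The identity and (1) bound it by
$$\operatorname{Ent}_\lambda f_1-\tau\operatorname{Ent}_{a\lambda}f_1=\frac{1-\tau}2+O(1/\lambda).$$
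Now suppose $\lambda<N^{2/3}$. The map $k\mapsto a^k$ is $1/N$-Lipschitz on $\mathbb N_0$, so $\operatorname{Var}a^K\le\lambda/N^2$. By Lemma 1(a) and $1-\tau\le\lambda/N$, the term equals
$$(1-\tau)E\Phi_1-\operatorname{Cov}(a^K,\Phi_1)=\frac{1-\tau}2+O\Big(\frac{1+\sqrt\lambda}N\Big).$$
In both cases the error is $O(N^{-1/6})\gamma$.

For the third term, note that $G_{\tilde f}(\lambda)=G_1(\lambda)+e^{-\lambda/N}(G-G_1)(a\lambda)$ is Lipschitz uniformly in $N$. The covariance equals
$$\big(G(a\lambda)-G_1(\lambda)\big)\,\tau\,\big(G_{\tilde f}(a\lambda)-G_{\tilde f}(\lambda)\big).$$
So the third term is $O\big(\frac\tau N(\frac\lambda N+\varepsilon(\lambda)\sqrt\lambda)\big)$. With $x=\lambda/N$, its ratio to $\gamma$ is
$$O\Big((1+x)e^{-x}\big(xN^{-1/2}+\sqrt x\,\varepsilon(Nx)\big)\Big).$$
This tends to 0 uniformly in $x>0$, proving (8).

*Step 2: a function with slack.* Let
$$r(s)=s-1+(1+s)^{-1/2},\qquad f_2(x)=N\,r\big(\sqrt{x/N}\big)^2.$$
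We have $r(0)=0$ and $r'=1-\frac12(1+s)^{-3/2}\in[\frac12,1]$. Also $(s\frac d{ds})^jr=O(s)$ for each $j$. Hence $x/4\le f_2(x)\le x$, and Lemma 1 applies with $M$ independent of $N$. Moreover
$$J_{f_2}(\lambda)=\tfrac12r'\big(\sqrt{\lambda/N}\big)^2\le\tfrac12-\tfrac14\big(1+\sqrt{\lambda/N}\big)^{-3/2}\le\frac12-\frac N{8(N+\lambda)}.$$
Consequently, when $\lambda$ and $N$ both exceed an absolute constant $\Lambda_0$,
$$\operatorname{Ent}_\lambda f_2\le\frac12-\frac N{16(N+\lambda)}.\tag{9}$$
As $N\to\infty$ we have $f_2(k)\to k/4$, and $\operatorname{Ent}(K/4)\le\operatorname{Var}K/(4\lambda)=1/4$. By (C), (9) also holds for $\lambda\le\Lambda_0$ once $N$ is large.

*Step 3: mixing.* Fix $0<\eta<\delta/2$ and put $\hat f=(1-\eta/\sqrt N)\tilde f+(\eta/\sqrt N)f_2$. By (8), (9) and convexity, for $N$ large,
$$\operatorname{Ent}_\lambda\hat f\le\tfrac12+(o(1)-\eta/16)\gamma<\tfrac12\qquad\text{for all }\lambda.$$

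For fixed $N$, the function $f_2$ is $x-2\sqrt{Nx}+2N^{3/4}x^{1/4}$ plus a tame function. The sequence $\tilde f-f_1=a^k(f-f_1)$ decays exponentially, so interpolating it by translates of a fixed bump function gives a tame function. Thus $\hat f$ has the required form, with $A=2\eta N^{1/4}$ and $\hat b=(1-\eta/\sqrt N)b+2\eta$. For large $N$ we have $\hat b<b+\delta$. ∎

## 5. The upper bound in Theorem 1

Take $\hat f$ from Lemma 4. Constants in this section depend on $\hat f$ and $q$. Define
$$v(s)=\frac2B(1-s^2)^{-(q-1)/2}\int_s^1(1-z^2)^{(q-3)/2}dz,\qquad u(p)=\sqrt p\,v(\sqrt p).$$
The substitution $z=1-(1-s)w$ shows that $v$ is smooth on $[0,1]$. Also
$$v(0)=1,\qquad(1-s^2)v'=(q-1)sv-2/B.\tag{10}$$
Use the attack built from $F_t$, where $F_t(0)=0$ and
$$F_t(x)=x-\hat b\sqrt x\,v\big(\sqrt{x/t}\big)+Ax^{1/4}+\rho(x)\qquad(1\le x\le t).$$
We have $F_t(k)=\hat f(k)+O(k/\sqrt t)$. For large $t$, therefore, $F_t(k)\asymp k$, and Lemma 1 applies uniformly in $t$.

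We claim that, uniformly for $K\sim\mathrm{Bin}(t,p)$,
$$\operatorname{Ent}F_t(K)\le\frac{1-p}2+\frac{\hat b}{\sqrt t}\Big(\frac1B-\frac{q-1}2u(p)\Big)+O(1/t).\tag{11}$$
For large $\lambda=tp$, Lemma 1 and (5) give
$$\operatorname{Ent}F_t(K)=(1-p)\Big(\frac12-\frac{\hat b\,v'(\sqrt p)}{2\sqrt t}-\frac A4\lambda^{-3/4}\Big)+O(1/\lambda).$$
If $p>1/2$, the error is $O(1/t)$. If $p\le1/2$ and $\lambda$ exceeds a suitable constant $\Lambda$, the term containing $A$ absorbs the error. In both cases (10) yields (11).

For $\lambda\le\Lambda$, (C) shows that the left side of (11) converges uniformly to $\operatorname{Ent}_\lambda\hat f$, whose maximum on $[0,\Lambda]$ is below $1/2$. The right side tends to $1/2$. This proves the claim.

Now let $p$ be a probability vector and put $U=\sum_yu(p_y)$. Summing (11),
$$E\Phi\le\frac{q-1}2\Big(1-\frac{\hat bU}{\sqrt t}\Big)+\frac{q\hat b}{B\sqrt t}+O(1/t).$$
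Also $S=t-\hat b\sqrt t\sum_yu(K_y/t)+O(t^{1/4})$. The function $u$ is Lipschitz in $\sqrt p$, and $E(\sqrt{K_y/t}-\sqrt{p_y})^2\le1/t$. So $t/S$ differs from $1+\hat bU/\sqrt t$ by $O(t^{-3/4})$ in $L^2$. By (6), Lemma 1(a) and Cauchy–Schwarz, uniformly in $p$,
$$tI_\theta(p)\le\Big(1+\frac{\hat bU}{\sqrt t}\Big)E\Phi+O(t^{-3/4})\le\frac{q-1}2+\frac{q\hat b}{B\sqrt t}+O(t^{-3/4}).$$

Write $\Delta_t=\sqrt t\,\big(tV_{t,q}-\frac{q-1}2\big)$. Since $f$ and $\delta$ were arbitrary, $\limsup\Delta_t\le q\beta/B$.

## 6. The lower bound in Theorem 1

For each $t$ take an optimal attack $\theta$. Define the following functions of $p$:
$$\lambda_y=tp_y,\qquad g_y=E\theta_y(K),\qquad H_y=t\operatorname{Ent}\theta_y(K).$$
By Theorem 2(a),
$$\sum_yH_y\le tV_{t,q}\le\frac{q-1}2+o(1).\tag{12}$$
Constants $C$ below depend only on $q$.

**Step 1: an a priori bound.** Let $\partial_y$ be differentiation along the vector $\mathbf e_y-p$. It equals $(1-p_y)\,d/dp_y$ with the proportions $p^{(y)}=(p_z/(1-p_y))_{z\ne y}$ held fixed. Differentiating the multinomial probabilities gives $\operatorname{Cov}(\theta_y(K),K_y)=p_y\partial_yg_y$. Thus (4) gives
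$$\partial_yg_y\le H_y+(1-p_y)\Big(\frac1{2\lambda_y}+\frac1{2\lambda_y^2}\Big)tg_y\qquad(\lambda_y\ge1).\tag{13}$$

For $\lambda_y\le1$ we have $P(K_y=0)\ge1/4$, so (3) gives $tg_y\le C$. For $1\le\lambda_y\le t/2$, divide (13) by $1-p_y$ and apply (7) to $tg_y$ as a function of $\lambda_y$. For $\lambda_y>t/2$, use $g_y\le1$. Altogether,
$$tg_y\le C(1+\lambda_y).\tag{14}$$

**Step 2: integration by parts.** Let $\Pi$ be the Dirichlet$(\frac12,\dots,\frac12)$ law, the prior used in [T] for $q=2$ and in [HM3] in general. Under $\Pi$, the variable $p_y$ is independent of $p^{(y)}$, and $\lambda_y$ has density
$$\frac1{B\sqrt t}\,\lambda^{-1/2}(1-\lambda/t)^{(q-3)/2}.\tag{15}$$
For $z\ne y$ we have $\lambda_z=(t-\lambda_y)p^{(y)}_z$. Hence, for fixed $L$,
$$\int_{\lambda_y\le L}\frac{d\Pi}{1+\lambda_z}=o(t^{-1/2}).\tag{16}$$

Let $w\ge0$ be smooth and vanish where $\lambda_y\le1$. The derivative of $p_y^{-1/2}(1-p_y)^{(q-1)/2}wg_y$ with respect to $p_y$ integrates to zero over $[0,1]$. Therefore
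$$\int w\Big(\partial_yg_y-\frac{1-p_y}{2p_y}g_y\Big)d\Pi=\int g_y\Big(\frac{q-1}2w-\partial_yw\Big)d\Pi.$$
Together with (13) and (14), this gives
$$\int wH_y\,d\Pi\ge\int g_y\Big(\frac{q-1}2w-\partial_yw\Big)d\Pi-C\int\frac w{\lambda_y}\,d\Pi.\tag{17}$$
Fix a smooth nondecreasing $\chi$ that is 0 on $[0,1]$ and 1 on $[2,\infty)$.

**Step 3: the boundary limits belong to $\mathcal F$.** With $p\sim\Pi$, put $f_{t,y}(j)=tE[\theta_y(K)\mid K_y=j]$. Then $f_{t,y}(0)=0$. Given $K_y$, the other counts are independent of $p_y$. So for $K'\sim\mathrm{Bin}(t,\lambda/t)$,
$$E_\Pi[tg_y\mid\lambda_y=\lambda]=Ef_{t,y}(K'),\qquad E_\Pi[H_y\mid\lambda_y=\lambda]\ge\operatorname{Ent}f_{t,y}(K').\tag{18}$$
The inequality is Jensen's inequality for $\phi$, conditionally on $K_y$.

Taking $\lambda=j$ and using (14), we get $f_{t,y}(j)\le Cj^{3/2}$. Pass to a subsequence along which $\Delta_t$ tends to its lower limit and each $f_{t,y}$ converges pointwise, say to $f_y$. Fact (C) applies along this subsequence.

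Let $\omega\ge0$ be smooth with compact support in $(0,\infty)$. For $z\ne y$, apply (17) to the symbol $z$ with $w=\omega(\lambda_y)\chi(\lambda_z)$. We have $\partial_z\lambda_y=-\lambda_y$ and $\partial_z\lambda_z=t-\lambda_z$. By (14) and (16), the error term and the terms containing $\chi'$ or $1-\chi$ are $o(t^{-1/2})$. Hence
$$\int\omega(\lambda_y)H_z\,d\Pi\ge\int g_z\Big(\frac{q-1}2\omega(\lambda_y)+\lambda_y\omega'(\lambda_y)\Big)d\Pi-o(t^{-1/2}).$$
Sum over $z\neq y$. On the support of $\omega(\lambda_y)$ we have $\sum_{z\ne y}g_z=1-O(1/t)$. Using (15) and integrating by parts,
$$B\sqrt t\int\omega(\lambda_y)\sum_{z\ne y}H_z\,d\Pi\ge\frac{q-2}2\int_0^\infty\frac{\omega(\lambda)}{\sqrt\lambda}\,d\lambda-o(1).$$
Combine this with (12), (18) and (C) to get
$$\int_0^\infty\frac{\omega(\lambda)}{\sqrt\lambda}\operatorname{Ent}_\lambda f_y\,d\lambda\le\frac12\int_0^\infty\frac{\omega(\lambda)}{\sqrt\lambda}\,d\lambda.$$
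Since $\omega$ is arbitrary and $\operatorname{Ent}_\lambda f_y$ is continuous in $\lambda$, we conclude that $f_y\in\mathcal F$.

**Step 4: the interior.** Fix $\Lambda\ge1$ and take $w=\prod_z\chi(\lambda_z/\Lambda)$. Sum (17) over $y$, using $\sum_yg_y=1$ and $\sum_yg_y\partial_y\lambda_z=tg_z-\lambda_z$:
$$\frac{\Delta_t}{\sqrt t}\int w\,d\Pi\ge\sum_y\int(\lambda_y-tg_y)\frac{\chi'(\lambda_y/\Lambda)}\Lambda\prod_{z\ne y}\chi(\lambda_z/\Lambda)\,d\Pi-C\sum_y\int_{\lambda_y\ge\Lambda}\frac{d\Pi}{\lambda_y}.$$
By (14) and (16), replacing the product over $z\ne y$ by 1 costs $o(t^{-1/2})$. By (15), the last sum is $O((t\Lambda)^{-1/2}+1/t)$. Also $\int w\,d\Pi\to1$. Thus (15), (18) and (C) give
$$\liminf\Delta_t\ge\frac1B\sum_y\int_\Lambda^{2\Lambda}\frac{\lambda-G_{f_y}(\lambda)}{\sqrt\lambda}\cdot\frac{\chi'(\lambda/\Lambda)}\Lambda\,d\lambda-\frac C{\sqrt\Lambda}.$$
As $\Lambda\to\infty$, the right side tends to $\frac1B\sum_yD(f_y)\ge q\beta/B$. Together with Section 5, this proves
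$$\Delta_t\to q\beta/B.\tag{19}$$

## 7. The binary lower bound and positivity of $\beta$

For $t=2$, Theorem 2(b) follows from $C_{2,2}\ge1/4$ [ABD]. Let $q=2$ and $t\ge3$, and fix an optimal attack. Write $V=V_{t,2}$. Let $p$ be the probability of the symbol 1, and let $I(p)\le V$ be the corresponding information.

### 7.1 A prior built from the Landau distribution

There is a totally skewed 1-stable (Landau) variable $X$ with $Ee^{-sX}=s^s$ for $s\ge0$ [ST, §1.2]. Put $L=e^{-1-X}$. Then, for $s>0$,
$$EL^s=(s/e)^s,\qquad E[L^s\ln(s/L)]=0.\tag{20}$$
The second identity follows by differentiating the first.

Let $L_0,L_1$ be independent copies of $L$, and let $\Sigma=L_0+L_1$. Define a symmetric finite measure $\mu$ on $(0,1)$ by
$$\int\psi\,d\mu=(e/t)^tE[\Sigma^t\psi(L_1/\Sigma)].$$
Its total mass is $T(t)$, where $T(z)=(e/z)^zE\Sigma^z$. By (20),
$$\int p^k(1-p)^{t-k}d\mu=(k/t)^k(1-k/t)^{t-k}.\tag{21}$$
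So $\mu$ represents the maximized likelihood as a positive mixture. Barron, Roos and Watanabe [BRW] studied such representations with possibly signed weights. They also announced a matching property for the posterior log-odds, related to the cancellation used next.

**Lemma 5.** $\int I\,d\mu\ge T'(t)$.

*Proof.* Apply (2) to $\theta_y(K)$ with $\psi=\ln(K_y/EK_y)$. Summing over $y$ and integrating gives
$$\int I\,d\mu\ge\Big(\frac et\Big)^t\sum_{k_0+k_1=t}\binom t{k_1}\sum_{y:k_y\ge1}\theta_y(k)\,E\Big[L_0^{k_0}L_1^{k_1}\Big(\ln\frac{k_y}{L_y}+\ln\frac\Sigma t\Big)\Big].$$
The first logarithm contributes zero, by (20). What remains is $(e/t)^tE[\Sigma^t\ln(\Sigma/t)]=T'(t)$. ∎

**Lemma 6.** *We have $T(t)\sim\sqrt{\pi t/2}$. The quantity $R_t=T(t)-2tT'(t)$ satisfies $R_t<0.773$ for $t\ge3$, and $\limsup R_t\le2/3$.*

*Proof.* We first show that
$$T(z)=z\int_0^\infty e^{-z\zeta(y)}dy,\qquad\zeta(y)=y-\ln(1+y).\tag{22}$$
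At positive integers this follows from (21) and Cauchy's identity
$$\sum_{k=0}^t\binom tkk^k(t-k)^{t-k}=t!\sum_{j=0}^t\frac{t^j}{j!}.$$
Both sides of (22) are holomorphic for $\operatorname{Re}z>0$. On $\operatorname{Re}z\ge1$, the left side is at most $2^{\operatorname{Re}z}e^{\pi|\operatorname{Im}z|/2}$ in modulus, by (20) and Minkowski's inequality. The right side is at most $2|z|$.

Carlson's theorem states that a function of exponential type in a right half-plane, of type less than $\pi$ on the boundary line, vanishes identically if it vanishes at the integers there. This proves (22). Laplace's method then gives $T(t)\sim\sqrt{\pi t/2}$.

Let $Q=\zeta^{-1}(\mathcal E/t)$, with $\mathcal E$ standard exponential. By (22),
$$T(t)=tEQ=E[1/\zeta'(Q)]=E[1+1/Q].$$
Differentiate the last expression, using $t\,\partial Q/\partial t=-\zeta(Q)/\zeta'(Q)$. This gives $R_t=ER(Q)$, where
$$R(y)=\frac{(1+y)(y^2-2\zeta(y))}{y^3}=2\int_0^1s^2\,\frac{1+y}{1+sy}\,ds.$$
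The integral shows that $R$ is increasing and concave, so $R_t\le R(T(t)/t)$. Now $T(t)/t$ decreases to 0, and $T(3)/3=26/27$. Finally, $R(0)=2/3$ and $R(1)=4\ln2-2<0.773$. ∎

### 7.2 Very small biases give little information

Define $p_0<1/2$ by $(1-p_0)^t=2/3$. Put
$$x_0=\frac{p_0}{1-p_0}=(3/2)^{1/t}-1,\qquad\xi=\frac p{(1-p)x_0}.$$

**Lemma 7.** *For $0<p\le p_0$, we have $V-I(p)\ge V(1-p)^t\sigma(\xi)$, where*
$$\sigma(\xi)=(3/2)^\xi-\tfrac32\,\xi\log_3(1+2/\xi).$$

*Proof.* Let $P_p$ be the binomial law of the number of ones. Let $\vartheta_k$ be the probability of output 1 given $k$ ones. Write $d$ for binary divergence and $h$ for binary entropy, in nats. Put $m=\sum_kP_{p_0}(k)\vartheta_k\in(0,\frac13]$.

Since $P_p(k)=\frac32(1-p)^t\xi^kP_{p_0}(k)$ and $\xi\le1$, we have the inequality of measures
$$P_p\le\tfrac32\xi(1-p)^t\big[(w-1)\delta_0+P_{p_0}\big],\qquad w=\frac{2+\xi}{3\xi}\ge1.$$
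Put $\psi(s)=s\,h(m/s)$. Using $I(p)\le\sum_kP_p(k)\,d(\vartheta_k\|m/w)$ and $\vartheta_0=0$, we obtain
$$\begin{aligned}I(p)&\le\tfrac32\xi(1-p)^t\big[(w-1)d(0\|m/w)+I(p_0)+d(m\|m/w)\big]\\&=\tfrac32\xi(1-p)^t\big[I(p_0)+\psi(w)-\psi(1)\big].\end{aligned}$$

At $p_0$, the information between $Y$ and the indicator of receiving at least one 1 equals $\psi(1)-\psi(1/3)$. By data processing, this is at most $V$. The function $s\psi'(s)=-s\ln(1-m/s)$ is decreasing, so $\psi$ is concave in $\ln s$. Hence $\psi(w)-\psi(1)\le V\log_3w$, and
$$I(p)\le V(1-p)^t\cdot\tfrac32\xi\log_3(3w).$$
Finally, $(1-p)^{-t}=(1+x_0\xi)^t\ge(3/2)^\xi$. ∎

We need the numerical inequality
$$\sigma(\xi)\ge e^{-6\xi}-0.02\qquad(0<\xi\le0.7).\tag{23}$$
Both sides are convex. Each line in the table lies below the indicated tangent of $\sigma$ for $\xi\ge0$, and hence below $\sigma$. It exceeds the right side of (23) at both ends of its interval, and hence throughout that interval.

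| Tangent at | Line | Interval | Line at the ends | Upper bounds for the right side |
|---|---|---|---|---|
| 0.01 | $0.986-5.48\xi$ | $[0,\,0.03]$ | 0.986, 0.8216 | 0.98, 0.816 |
| 0.07 | $0.907-2.89\xi$ | $[0.03,\,0.2]$ | 0.8203, 0.329 | 0.816, 0.282 |
| 0.5 | $0.430-0.61\xi$ | $[0.2,\,0.7]$ | 0.308, 0.003 | 0.282, 0 |

### 7.3 Conclusion

By (21), $d\nu=(1-p)^td\mu$ is a probability measure. The right side of (23) is negative for $\xi\ge0.7$, and $I\le V$ everywhere. Lemma 7 therefore gives
$$\int_0^{p_0}(V-I)\,d\mu\ge Vs_t,\qquad s_t=E_\nu e^{-6\xi}-0.02.$$
Exchanging the two symbols gives the same bound on $[1-p_0,1]$. By Lemma 5, $T'(t)\le V(T(t)-2s_t)$. Since $T(t)\ge2>2s_t$, this says
$$2tV\ge1+\frac{2s_t-R_t}{T(t)-2s_t}.\tag{24}$$

It remains to bound $s_t$. Under $\nu$, we have $\xi=L_1/(x_0L_0)$, where $L_0$ has been tilted by $L_0^t$, while $L_1$ is independent of it and still distributed as $L$. Hence $E_\nu[\xi\mid L_1]=e\,\bar\xi_tL_1$, where, by (21),
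$$\bar\xi_t=E_\nu\xi=\frac{(1-1/t)^{t-1}}{t\,((3/2)^{1/t}-1)}.$$
Let $W$ be Lambert's function, defined by $W(y)e^{W(y)}=y$. For small $y$, (20) and Lagrange inversion give
$$E\exp(-yeL)=\sum_{k\ge0}\frac{k^k(-y)^k}{k!}=\frac1{1+W(y)}.$$
The first and last expressions agree for all $y>0$ by analyticity. Jensen's inequality, conditionally on $L_1$, yields
$$s_t\ge\frac1{1+W(6\bar\xi_t)}-0.02.$$

We have $\bar\xi_3<1.024$ and $\bar\xi_4<0.99$. For $t\ge5$, $\bar\xi_t\le(4/5)^4/\ln(3/2)<1.011$. Thus $6\bar\xi_t<6.15<1.45e^{1.45}$, and so $s_t>0.388$. Therefore $2s_t>0.776>R_t$, and (24) gives $2tV>1$. This proves **Theorem 2(b)**.

As $t\to\infty$,
$$6\bar\xi_t\to\frac6{e\ln(3/2)}<5.45<1.38e^{1.38},$$
so $s_t>0.4$ for large $t$. By (19), (24) and Lemma 6,
$$\frac{4\beta}\pi=\lim_{t\to\infty}\sqrt t\,(2tV_{t,2}-1)\ge\Big(\frac45-\frac23\Big)\sqrt{\frac2\pi}.$$
Hence $\beta\ge\sqrt{2\pi}/30>1/12$. Together with (19) and $\beta\le2$, this proves **Theorem 1**. ∎
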